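\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\Cy}{\mathcal C}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{One-sided integral conditions on the drift\\ and regularity of axially symmetric\\ Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an axially symmetric suitable weak solution to the Navier--Stokes equations is regular if the negative part of its radial velocity belongs to $L_\infty(L_{3,w})$, or to any other critical weak Lebesgue class. No smallness is required, and nothing is assumed about the outflow or the other components. More generally, boundedness of the scaled kinetic energy of the inflow excludes a first singularity. The main tool is a decay estimate at the axis for equations with the drift $b+2x'/|x'|^2$, $\div b\le 0$, in which only the inward part of $b$ is controlled. This estimate holds for a radial inflow in $L_2$ and fails for a radial inflow in weak $L_2$.
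\end{abstract}

\section{Introduction and Main Results}

Let $B\subset\mathbb R^3$ be the unit ball and $Q=B\times(-1,0)$. We study axially symmetric solutions $v=v_re_r+v_\varphi e_\varphi+v_3e_3$, $\Pi$ to the system
\begin{equation}\label{NS}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla\Pi=0,\qquad \div v=0\qquad\text{in } Q .
\end{equation}
Put $x'=(x_1,x_2,0)$ and $r=|x'|$. The circulation $\Gamma=rv_\varphi$ solves the problem
\begin{equation}\label{Gamma}
\partial_t\Gamma-\Delta\Gamma+\Big(b+2\,\frac{x'}{|x'|^2}\Big)\cdot\nabla\Gamma=0\quad\text{for } r>0,\qquad \Gamma|_{r=0}=0,
\end{equation}
with $b=v$. This is one of the main reasons for studying drifts that are singular along a line, see \cite{NU}, \cite{CS}. The theory developed in those papers needs a critical bound for the whole drift. On physical grounds, however, only the motion \emph{towards} the axis should be able to create a singularity. Our aim is to confirm this under integral assumptions.

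\begin{definition}
A pair $v\in L_\infty(-1,0;L_2(B))\cap L_2(-1,0;W^1_2(B))$, $\Pi\in L_{3/2}(Q)$ is a suitable weak solution if it satisfies \eqref{NS} in distributions together with the local energy inequality. A point $z_0=(x_0,t_0)\in B\times(-1,0]$ is regular if $v$ is bounded in some cylinder $Q_\rho(z_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0)$, and singular otherwise. The solution is regular below the top if $v\in L_{\infty,loc}(B\times(-1,0))$.
\end{definition}

We write $f_\pm=\max\{\pm f,0\}$ and denote by $L_{s,w}$ the weak Lebesgue space, with $L_{\infty,w}=L_\infty$.

\begin{theorem}\label{T1}
Let $v,\Pi$ be an axially symmetric suitable weak solution in $Q$. Suppose that
\begin{equation}\label{weak}
\Big(v_r+\frac1r\Big)_-\in L_{l,w}\big(-1,0;L_{s,w}(B)\big),\qquad \frac3s+\frac2l=1,\qquad 3\le s\le\infty .
\end{equation}
Then all points of $B\times(-1,0]$ are regular.
\end{theorem}

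In particular, it is enough that $(v_r)_-\in L_\infty(-1,0;L_{3,w}(B))$. By Young's inequality, \eqref{weak} also follows from each of the bounds
$$
v_r\ge-\frac M{|x|},\qquad\qquad v_r\ge-\frac{M}{r^a\,|t|^{(1-a)/2}},\quad 0\le a<1,
$$
however large $M$ is.

Theorem \ref{T1} is a special case of a criterion at a single point. Denote
$$
\Cy(R,L)=\{r<R,\ |x_3|<L\},\qquad Q(R,L)=\Cy(R,L)\times(-R^2,0).
$$
We call a pair $(p,q)$ \emph{admissible} if
$$
2\le p\le\infty,\qquad 1<q\le\infty,\qquad \frac3p+\frac2q<2 .
$$
The energy exponents $(2,\infty)$ are admissible. We use the scale invariant quantity
$$
N_{p,q}(f;R,L)=R^{1-\frac3p-\frac2q}\,
\Big\|\sup_{E\subset\Cy(R,L),\ |E|\le R^3}\|f(\cdot,t)\|_{L_p(E)}\Big\|_{L_q(-R^2,0)} .
$$
For $k\ge0$, the radial and the axial inflow of the fluid whose circulation exceeds $k$ are
\begin{equation}\label{wh}
w_k=\Big(b_r+\frac1r\Big)_-\chi_{\{|\Gamma|>k\}},\qquad
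h_k=(b_3\operatorname{sign}x_3)_-\,\chi_{\{|\Gamma|>k\}} .
\end{equation}
For the Navier--Stokes equations we take $b=v$ here. Finally, for $A\ge1$ and $\beta>0$ we set
$$
H(A)=\exp(A^\beta)\ \ \text{if } p>2,\qquad H(A)=\exp\exp(A^\beta)\ \ \text{if } p=2 .
$$

\begin{theorem}\label{T2}
For every admissible pair $(p,q)$ there is $\beta>0$ with the following property. Let $v,\Pi$ be an axially symmetric suitable weak solution in $Q$ which is regular below the top. Put $k_j=j^{-3}$ and define a sequence $A_j$ by one of the formulas
\begin{align*}
\mathrm{(a)}\qquad A_j&=1+N_{p,q}(w_{k_j};\,4^{-j},2^{-j}),\\
\mathrm{(b)}\qquad A_j&=1+N_{p,q}(w_{k_j}+h_{k_j};\,4^{-j},4^{-j}).
\end{align*}
If
\begin{equation}\label{test}
\limsup_{n\to\infty}\ \frac1{\ln n}\sum_{j=1}^n\frac1{H(A_j)}=\infty,
\end{equation}
then $(0,0)$ is a regular point.
\end{theorem}

Condition \eqref{test} holds if $A_j$ is bounded. It even holds if $A_j$ is bounded only on a very sparse set of indices, such as the squares.

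\begin{corollary}\label{C1}
Let $v,\Pi$ be an axially symmetric suitable weak solution in $Q$ which is regular below the top, and let $(0,0)$ be singular. Then
\begin{equation}\label{en}
\limsup_{R\to0}\ \sup_{-R^2<t<0}\ \frac1R\int_{\Cy(R,\sqrt R)}(v_r)_-^2\,dx=\infty .
\end{equation}
Moreover, with an absolute constant $\alpha>0$, for every $\rho\in(0,1)$ we have
\begin{equation}\label{rate}
\limsup_{t\to0-}\ \frac{\|(v_r)_-(\cdot,t)\|_{L_{3,w}(B_\rho)}}{\big(\ln\ln\frac1{|t|}\big)^\alpha}=\infty .
\end{equation}
\end{corollary}

Theorem \ref{T2} rests on two further results. The first is linear and requires no symmetry.

\begin{theorem}\label{T3}
Let $(p,q)$ and $(p_1,q_1)$ be admissible, $L\ge R$, $k\ge0$ and $A\ge1$. Let $b$, $\nabla b$ and $\Gamma$ be continuous on $\overline{\Cy(R,L)}\times(-R^2,0)$, let $\div b\le0$, and let $\Gamma$ be a bounded classical solution to \eqref{Gamma} in $Q(R,L)$. Suppose that
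\begin{equation}\label{hyp}
N_{p,q}(w_k;R,L)\le A,\qquad N_{p_1,q_1}(h_k;R,L)\le A\,\frac LR .
\end{equation}
Then
\begin{equation}\label{decay}
\sup_{Q(R/2,L/2)}(|\Gamma|-k)_+\ \le\ \Big(1-\frac1{c\,H(A)}\Big)\sup_{Q(R,L)}(|\Gamma|-k)_+ ,
\end{equation}
where $c>1$ and the exponent $\beta$ in $H$ depend only on $p,q,p_1,q_1$. For $p=2$ the statement becomes false if the $L_2$ norm of $w_k$ is replaced by its $L_{2,w}$ quasi-norm.
\end{theorem}

\begin{theorem}\label{T4}
There are absolute constants $\ep_0,c>0$ with the following property. Let $v,\Pi$ be an axially symmetric suitable weak solution in $Q$ which is regular below the top. Suppose that, for some $G\ge e$,
$$
\esssup_{-1<t<0}\int_B|v|^2dx+\int_Q\big(|\nabla v|^2+|\Pi|^{3/2}\big)\,dxdt\le G,
\qquad \sup_Q|\Gamma|\le\frac{\ep_0}{\ln^2G} .
$$
Then $|v|\le G^{\,c}$ in $Q_{1/2}(0,0)$.
\end{theorem}

The earlier work related to these theorems falls into three groups.

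In the first group the whole meridional velocity is controlled. Singularities with pointwise critical bounds were excluded in \cite{CSTY}, \cite{KNSS}, \cite{SS}. Nazarov and Uraltseva \cite{NU} estimated solutions of \eqref{Gamma} at the axis when all components of $b$ satisfy a scale invariant integral bound. Chernobai and Shilkin \cite{CS} proved H\"older continuity for elliptic equations with $\div b\le0$ and $b$ in the weak Morrey space $L^{2,n-2}_w$. Seregin \cite{Se20} excluded singularities with bounded scaled energy. Doubly logarithmic improvements are given in \cite{Se22}, \cite{CTZ}. O\.za\'nski and Palasek \cite{OP} proved \eqref{rate} with the full velocity on $\mathbb R^3$ in place of $(v_r)_-$ on $B_\rho$.

The second group concerns one-sided conditions. Serrin type conditions on $(v_r)_-$ were treated in \cite{NP}, \cite{Ku}. They involve norms that become small on short time intervals, so they do not reach the weak spaces or the endpoint $s=3$. The bound $v_r\ge-M/r$ is known to suffice for $M=1$ \cite{Pan} and for $M<2$ \cite{ZZ}. The result closest to ours is due to Q.~S.~Zhang \cite{Z}. He proved regularity for the Cauchy problem if $v_r\ge-M/\sqrt{T-t}$ with arbitrary $M$, which corresponds to $s=\infty$ in Theorem \ref{T1}. His proof compares $\Gamma$ with a solution of a one-dimensional equation, and for this it needs a pointwise bound.

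The third group concerns small circulation. Chen, Fang and Zhang \cite{CFZ} proved regularity when $\Gamma$ is H\"older continuous at the axis. The modulus $|\ln r|^{-\gamma}$ suffices for $\gamma=2$ \cite{LZ}, $\gamma=3/2$ \cite{Wei}, $\gamma>5/4$ \cite{Pal} and $\gamma>1/4$ \cite{Qu}. The quantitative local version of Lei and Ren \cite{LR} (see also \cite[Remark 1.5]{Pal}) requires $\Gamma$ to be smaller than a negative \emph{power} of the local energy. In Theorem \ref{T4} a negative power of its logarithm is enough, and this is what allows us to work at a single point. The energy estimate in its proof is a localized form of the one in \cite{CFZ}, \cite{LZ}, \cite{Wei}.

We add some remarks on the method and its limits.

\begin{itemize}
\item Estimate \eqref{decay} says that the backward diffusion reaches the axis with a definite probability. As in \cite{Z}, we compare its distance from the axis with a one-dimensional motion. The new step is to compress the diffusion towards the axis by a factor $\delta$ within the time $\delta^2$. Since $\div b\le0$, its density grows by at most $\delta^{-2}$, whatever the size of $b$. The inflow then displaces it by $O(\delta^{2-2/p})$ on average, while the noise displaces it by about $\delta$. This explains the threshold $p=2$.

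\item Theorem \ref{T3} also yields a Liouville theorem, see Proposition \ref{Liouville}.

\item We do not settle the regularity problem for general axially symmetric flows. Nor do we treat the bound $v_r\ge-M/r$ with large $M$. The example at the end of Section \ref{S3} shows that \eqref{decay} fails under this bound.
\end{itemize}

Section \ref{S2} collects the tools. Theorem \ref{T3} is proved in Section \ref{S3} and Theorem \ref{T4} in Section \ref{S4}. The remaining statements are derived in Section \ref{S5}.

Throughout, $\chi_E$ is the indicator of a set $E$ and $\|\cdot\|_s$ is the spatial $L_s$ norm. The letter $c$ denotes positive constants that may change from line to line and depend at most on the exponents. For $f\ge0$ we denote by $f^*$ the decreasing rearrangement and put $f^{**}(\lambda)=\lambda^{-1}\int_0^\lambda f^*$.

\section{Auxiliary results}\label{S2}

The first proposition is Nash's estimate \cite{Nash}. Its constant does not depend on the size of the drift.

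\begin{proposition}\label{Nash}
Let $D\subset\mathbb R^3$ be a bounded Lipschitz domain. Let $a(x,s)$ be a bounded vector field, uniformly Lipschitz in $x$, such that $\div a\le m(s)$ in $D$ for a bounded function $m\ge0$. Let
$$
dX_s=-a(X_s,s)\,ds+\sqrt2\,dW_s,\qquad X_0=x_0\in D,
$$
where $W$ is a Brownian motion. Then the process killed on leaving $D$ has a density $\varrho$ satisfying
$$
\varrho(x,s)\le c_0\,s^{-3/2}\exp\int_0^sm(s')\,ds',
$$
where $c_0\ge1$ is an absolute constant.
\end{proposition}

\begin{proof}
The function $\varrho\exp(-\int_0^sm)$ is the Dirichlet kernel of the equation $\partial_sf=\Delta f+\div(af)-mf$. After reversal of time, the adjoint equation is $\partial_sf=\Delta f-a\cdot\nabla f-mf$. Nonnegative solutions of either Dirichlet problem satisfy
$$
\frac d{ds}\|f\|_1\le0,\qquad
\frac d{ds}\|f\|_2^2+2\|\nabla f\|_2^2=\int_D(\div a-2m)f^2dx\le0 .
$$
By the inequality $\|f\|_2^{10/3}\le c\|\nabla f\|_2^2\|f\|_1^{4/3}$, both evolutions over a time interval of length $s/2$ map $L_1$ to $L_2$ with norm at most $cs^{-3/4}$. Duality and composition give the result.
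\end{proof}

We combine this with two rearrangement inequalities. If $f\ge0$, $0\le\varrho\le1/\lambda$, $\int\varrho\le1$ and $\lambda\le1$, then
\begin{equation}\label{rearr}
\int f\varrho\,dx\le f^{**}(\lambda)\le\lambda^{-1/p}[f]_p,\qquad [f]_p:=\sup_{|E|\le1}\|f\|_{L_p(E)} .
\end{equation}
Since $[f]_2=\|f^*\|_{L_2(0,1)}$, Hardy's inequality gives
\begin{equation}\label{Hardy1}
\int_0^1f^{**}(\lambda)^2\,d\lambda\le4\,[f]_2^2 .
\end{equation}

Next we list the known facts on suitable weak solutions that we use.

\begin{proposition}\label{known}
Let $v,\Pi$ be an axially symmetric suitable weak solution in $Q$.
\begin{itemize}
\item[\rm(i)] The singular set is relatively closed in $B\times(-1,0]$ and has zero one-dimensional parabolic Hausdorff measure. Hence it lies on the axis. Outside this set, $v$ and all its spatial derivatives are continuous {\rm(\cite{CKN}, \cite{Lin}, see also \cite{Se20})}.
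\item[\rm(ii)] If $|v|\le\Lambda$ in $Q_\rho(z_0)\subset Q$ and $\Lambda\rho\ge1$, then $|\nabla v|\le c\Lambda^2$ in $Q_{\rho/2}(z_0)$ {\rm(Serrin's interior estimate \cite{Serrin}, applied at the scale $1/\Lambda$)}.
\item[\rm(iii)] The circulation $\Gamma$ is bounded in $Q_\rho(0,0)$ for some $\rho>0$ {\rm(\cite[Lemma 3.3]{SS}, \cite[Section 2]{Se20})}.
\end{itemize}
\end{proposition}

Let $\omega=\curl v$. On the regular set the functions $\Omega=\omega_\varphi/r$, $J=\omega_r/r$ and $V=v_r/r$ are smooth in $x$. With $\mathcal L=\Delta+\frac2r\partial_r$ they satisfy (see \cite{CFZ}, \cite{Wei})
\begin{equation}\label{OJ}
\begin{gathered}
(\partial_t+v\cdot\nabla-\mathcal L)\Omega=-\frac{2\Gamma}{r^2}\,J,\qquad \mathcal LV=\partial_3\Omega,\\
(\partial_t+v\cdot\nabla-\mathcal L)J=\curl(v_\varphi e_\varphi)\cdot\nabla V .
\end{gathered}
\end{equation}
For an axially symmetric $f\in C_0^\infty(\mathbb R^3)$ we have, as in \cite{Wei},
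\begin{equation}\label{CZ}
\|\nabla^2f\|_2=\|\Delta f\|_2\le\|\mathcal Lf\|_2 .
\end{equation}
Indeed, $\int r^{-1}\partial_rf\,\Delta f\,dx=\|r^{-1}\partial_rf\|_2^2+\pi\int|\partial_3f(0,x_3)|^2dx_3\ge0$.

The last proposition is a result of Seregin \cite{Se06}. We include a proof because we need the polynomial dependence on $K$. For a fixed point $z_0$ put
\begin{gather*}
\mathcal A(\rho)=\esssup_{t_0-\rho^2<t<t_0}\frac1\rho\int_{B_\rho(x_0)}|v|^2,\qquad
\mathcal E(\rho)=\frac1\rho\int_{Q_\rho(z_0)}|\nabla v|^2,\\
\mathcal M(\rho)=\frac1{\rho^2}\int_{Q_\rho(z_0)}|v|^3,\qquad
\mathcal D(\rho)=\frac1{\rho^2}\int_{Q_\rho(z_0)}|\Pi|^{3/2}.
\end{gather*}

\begin{proposition}\label{Morrey}
Let $v,\Pi$ be a suitable weak solution in $Q_{\rho_1}(z_0)$, let $K\ge1$ and $0<\rho_0\le\rho_1$. If $\mathcal A(\rho_1)+\mathcal D(\rho_1)\le K$ and $\mathcal E(\rho)\le K$ for all $\rho\in[\rho_0,\rho_1]$, then $\mathcal A(\rho_0)\le cK^{13}$.
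\end{proposition}

\begin{proof}
Let $0<\theta\le1/2$ and $2\rho_0/\theta\le\rho\le\rho_1$. Denote by $(v)$ the mean of $v$ over $B_\rho(x_0)$. The Sobolev and Poincar\'e inequalities give $\rho^{-2}\int_{Q_\rho(z_0)}|v-(v)|^3\le cK\mathcal A(\rho)^{1/2}$. In $B_\rho(x_0)$ the pressure is the sum of a singular integral of $\chi_{B_\rho(x_0)}(v-(v))\otimes(v-(v))$ and a harmonic function. Hence
\begin{align*}
\mathcal M(\theta\rho)&\le c\big(\theta^3\mathcal A(\rho)^{3/2}+\theta^{-2}K\mathcal A(\rho)^{1/2}\big),\\
\mathcal D(\theta\rho)&\le c\big(\theta\,\mathcal D(\rho)+\theta^{-2}K\mathcal A(\rho)^{1/2}\big).
\end{align*}
In the cubic term of the local energy inequality we subtract from $|v|^2$ its spatial mean and use the embedding $W^1_1\subset L_{3/2}$. This gives
$$
\mathcal A(\theta\rho/2)\le c\big(\mathcal M^{2/3}+\mathcal D^{4/3}+\mathcal A^{1/2}\mathcal E^{1/2}\mathcal M^{1/3}\big)(\theta\rho).
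$$
Since $\mathcal A(\theta\rho)\le\theta^{-1}\mathcal A(\rho)$, the function $\mathcal Y=\mathcal A+\mathcal D^{4/3}$ satisfies
$$
\mathcal Y(\theta\rho/2)\le c(\theta K)^{1/2}\mathcal Y(\rho)+c\,\theta^{-8/3}K^{4/3}\big(1+\mathcal Y(\rho)^{2/3}\big).
$$
Take $\theta$ equal to a small absolute multiple of $1/K$. By Young's inequality, $\mathcal Y(\theta\rho/2)\le\frac12\mathcal Y(\rho)+cK^{12}$. Thus $\mathcal Y\le cK^{12}$ at all radii $(\theta/2)^i\rho_1\ge\rho_0$. Passing from the smallest of these radii to $\rho_0$ increases $\mathcal A$ by a factor of at most $2/\theta$.
\end{proof}

\section{Decay of solutions near the axis}\label{S3}

Here we prove Theorem \ref{T3}. By scaling we take $R=1$, so that $L\ge1$. Conditions \eqref{hyp} remain valid when $k$ is increased. We may therefore assume $k>0$ and obtain the case $k=0$ in the limit. We write $w=w_k$, $h=h_k$, and extend these functions by zero outside $\Cy=\Cy(1,L)$.

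\medskip\noindent
{\bf Step 1: reduction to a hitting probability.}
Fix $(x_0,t_0)\in Q(1/2,L/2)$ with $|\Gamma(x_0,t_0)|>k$. We use the reversed time $s=t_0-t\in[0,1/4]$ and regard $b,\Gamma,w,h$ as functions of $(x,s)$. By continuity there is $\ep>0$ such that $|\Gamma|<k$ for $r\le\ep$ and all such $s$. Put $D=\Cy\cap\{r>\ep\}$. Extend $b+2x'/|x'|^2$ from $\overline D$ to a bounded field $a$ on $\mathbb R^3$, uniformly Lipschitz in $x$. On a probability space with measure $\mathbb P$ solve
$$
dX_s=-a(X_s,s)\,ds+\sqrt2\,dW_s,\qquad X_0=x_0 .
$$
Let $\tau$ be the first time at which $|\Gamma(X_s,s)|\le k$ or $X_s\in\partial\Cy$, with $\tau=\infty$ if there is no such time in $[0,1/4]$. Before $\tau$ the process stays in $D$. Consider the event
$$
\mathcal F=\{\tau\le1/4,\ |\Gamma(X_\tau,\tau)|\le k\}.
$$
By \eqref{Gamma} and It\^o's formula, $\Gamma(X_{s\wedge\tau},s\wedge\tau)$ is a bounded martingale. Therefore
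$$
|\Gamma(x_0,t_0)|-k\le\big(1-\mathbb P(\mathcal F)\big)\sup_{Q(1,L)}(|\Gamma|-k)_+ ,
$$
and it suffices to prove
\begin{equation}\label{goal}
\mathbb P(\mathcal F)\ge\frac1{c\,H(A)} .
\end{equation}

\medskip\noindent
{\bf Step 2: compression.}
We shall choose $\theta\in(0,1/4]$, a number $\delta>0$ with $\delta^2\le\theta/4$, and an interval
$$
[s_1,s_2]\subset[\theta/2,\theta],\qquad s_2=s_1+2\delta^2 .
$$
None of these choices is random. Put
$$
I=[s_1,s_1+\delta^2],\qquad \kappa=\frac1{\delta^2}\ln\frac1\delta,\qquad
g(x,s)=\kappa\,\chi_I(s)\,\frac{x'}{\max\{1,r\}} .
$$
Define a probability measure $\mathbb Q$ by $d\mathbb Q=Z\,d\mathbb P$, where
$$
Z=\exp\Big(-\frac1{\sqrt2}\int_Ig(X_s,s)\cdot dW_s-\frac14\int_I|g(X_s,s)|^2ds\Big).
$$
By Girsanov's theorem \cite[Section 3.5]{KS}, we have $dX_s=-(a+g)\,ds+\sqrt2\,d\widetilde W_s$ with a $\mathbb Q$-Brownian motion $\widetilde W$. As $|g|\le\kappa$, we have $\mathbb E_{\mathbb P}Z^2\le\exp(\kappa^2\delta^2/2)\le\exp(\delta^{-3})$. By the Cauchy--Schwarz inequality,
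\begin{equation}\label{Girs}
\mathbb P(\mathcal F)\ge\mathbb Q(\mathcal F)^2\exp(-\delta^{-3}).
\end{equation}

In $D$ we have $\div(a+g)\le2\kappa\chi_I$, and $\exp(2\kappa\delta^2)=\delta^{-2}$. By Proposition \ref{Nash}, the $\mathbb Q$-density $\varrho$ of $X_s$ on the event $\{s<\tau\}$ satisfies
\begin{equation}\label{dens}
\varrho\le c_0s^{-3/2}\quad\text{for } s\le s_1,\qquad
\varrho\le1/\lambda\quad\text{for } s_1\le s\le s_2,
\end{equation}
where
$$
\lambda=\lambda(\delta)=c_0^{-1}(\theta/2)^{3/2}\delta^2\le1 .
$$
For $f=w$ and $f=h$ put
$$
U_f=\int_0^{s_1}f(X_s,s)\chi_{\{s<\tau\}}\,ds,\qquad
U'_f=\int_{s_1}^{s_2}f(X_s,s)\chi_{\{s<\tau\}}\,ds .
$$

\medskip\noindent
{\bf Step 3: choice of the parameters.}
Let $\sigma\in(0,1)$ be an absolute constant, to be fixed in Step 4. By admissibility, the number
$$
\gamma=\min\Big\{\frac12,\ 1-\frac1q-\frac3{2p},\ 1-\frac1{q_1}-\frac3{2p_1}\Big\}
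$$
is positive. From \eqref{dens}, \eqref{rearr}, \eqref{hyp} and H\"older's inequality we get
$$
\mathbb E_{\mathbb Q}\Big(U_w+\frac{U_h}L\Big)\le
c\int_0^\theta\Big(s^{-\frac3{2p}}[w(s)]_p+\frac1L\,s^{-\frac3{2p_1}}[h(s)]_{p_1}\Big)ds\le cA\theta^\gamma .
$$
We fix $\theta=(\sigma/(cA))^{1/\gamma}$ with $c$ so large that $\theta\le1/4$ and
\begin{equation}\label{early}
\mathbb E_{\mathbb Q}\Big(U_w+\frac{U_h}L\Big)\le\sigma,\qquad \theta^{1/2}\le\sigma .
\end{equation}

Next we find $\delta$ such that
\begin{equation}\label{choice}
\underbrace{\delta\int_{\theta/2}^\theta w^{**}(\lambda,s)\,ds}_{T_1(\delta)}\ +\
\underbrace{\frac{\delta^2}L\int_{\theta/2}^\theta h^{**}(\lambda,s)\,ds}_{T_2(\delta)}\ \le\ \frac{\sigma\theta}8 .
\end{equation}
Since $p,p_1\ge2$ and $\lambda\le1$, inequality \eqref{rearr} gives
$$
T_1(\delta)\le cA\theta^{-3/4}\delta^{1-2/p},\qquad T_2(\delta)\le cA\theta^{-3/4}\delta .
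$$
Put $\delta_0=\sigma\theta^{7/4}/(cA)$ with $c$ large. Then $T_2(\delta)\le\sigma\theta/16$ and $\delta^2\le\theta/4$ for all $\delta\le\delta_0$. If $p>2$, we obtain \eqref{choice} by taking $\delta^{1-2/p}=\delta_0$.

If $p=2$, then $q>4$. We use the relations $\delta^2=c\,\theta^{-3/2}\lambda$ and $d\delta/\delta=d\lambda/(2\lambda)$, the Cauchy--Schwarz inequality in $s$, and \eqref{Hardy1}:
$$
\int_0^{\delta_0}T_1(\delta)^2\,\frac{d\delta}\delta\le
c\,\theta^{-3/2}\int_{\theta/2}^\theta\int_0^1w^{**}(\lambda,s)^2\,d\lambda\,ds\le c\,\theta^{-3/2}A^2 .
$$
Hence $T_1(\delta)\le\sigma\theta/16$ for some $\delta\le\delta_0$ with $\ln(\delta_0/\delta)\le c\,\sigma^{-2}\theta^{-7/2}A^2$.

In both cases \eqref{choice} holds. With some $\beta_1$ depending only on the exponents, we have
\begin{equation}\label{delta}
1/\delta\le cA^{\beta_1}\ \ \text{if } p>2,\qquad 1/\delta\le\exp(cA^{\beta_1})\ \ \text{if } p=2 .
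\end{equation}

The interval $[\theta/2,\theta]$ contains at least $\theta/(8\delta^2)$ non-overlapping intervals of length $2\delta^2$. By \eqref{choice}, on one of them the integral of $\delta^{-1}w^{**}(\lambda,s)+L^{-1}h^{**}(\lambda,s)$ is at most $\sigma$. We take this interval as $[s_1,s_2]$. Then \eqref{dens} and \eqref{rearr} imply
\begin{equation}\label{late}
\mathbb E_{\mathbb Q}\Big(\frac{U'_w}\delta+\frac{U'_h}L\Big)\le\sigma .
\end{equation}

\medskip\noindent
{\bf Step 4: the outer boundary is rarely reached.}
Let $r_s$ be the distance from $X_s$ to the axis. Since $\Delta r=1/r$, for $s<\tau$ we have
\begin{equation}\label{radial}
dr_s=\Big(-b_r-\frac1{r_s}-\kappa\chi_Ir_s\Big)ds+\sqrt2\,dY_s,\qquad -b_r-\frac1{r_s}\le w(X_s,s).
\end{equation}
Here $dY_s=e_r(X_{s\wedge\tau})\cdot d\widetilde W_s$, so $Y$ is a one-dimensional $\mathbb Q$-Brownian motion on the whole time interval. We have $r_0\le1/2$. If $\tau\le s_2$ and $r_\tau=1$, it follows that
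$$
\frac12\le U_w+U_w'+\sqrt2\max_{s\le\theta}|Y_s| .
$$

Now let $\xi(x)=(x_3^2+L^2/16)^{1/2}$. Then $\xi(x_0)\le3L/5$, $|\nabla\xi|\le1$ and $\Delta\xi\le4/L$. Along the path we have $-(a+g)\cdot\nabla\xi\le h$ for $s<\tau$. If $\tau\le s_2$ and $X_\tau$ lies on one of the planes $x_3=\pm L$, it follows that
$$
\frac25\le\frac{U_h+U_h'}L+4\theta+\sqrt2\max_{s\le\theta}\Big|\int_0^s\nabla\xi(X)\cdot d\widetilde W\Big| .
$$
By Doob's inequality, both maxima have expectation at most $2\theta^{1/2}$. Thus \eqref{early}, \eqref{late} and Markov's inequality give
$\mathbb Q(\tau\le s_2,\ X_\tau\in\partial\Cy)\le40\sigma$. We fix $\sigma=1/2080$, so that
\begin{equation}\label{outer}
\mathbb Q(\tau\le s_2,\ X_\tau\in\partial\Cy)\le\frac1{52}.
\end{equation}

\medskip\noindent
{\bf Step 5: the process is stopped with a definite probability.}
Suppose $\tau>s_2$. We integrate \eqref{radial} over $I$ with the integrating factor $e^{\kappa s}$, and then over $[s_1+\delta^2,s_2]$. As $r_{s_1}\le1$ and $e^{-\kappa\delta^2}=\delta$, we find
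$$
0<r_{s_2}\le\delta+U_w'+\mathcal N,
$$
where
$$
\mathcal N=\sqrt2\int_Ie^{-\kappa(s_1+\delta^2-s)}\,dY_s+\sqrt2\,\big(Y_{s_2}-Y_{s_1+\delta^2}\big).
$$
Consequently, $\tau\le s_2$ whenever $U'_w\le\delta$ and $\mathcal N\le-2\delta$. Under $\mathbb Q$, the variable $\mathcal N$ is a centered Gaussian with variance at least $2\delta^2$. Hence $\mathbb Q(\mathcal N\le-2\delta)>1/13$. By \eqref{late}, $\mathbb Q(U_w'>\delta)\le\sigma<1/52$. Together with \eqref{outer} this yields
$$
\mathbb Q(\mathcal F)\ge\frac1{13}-\frac1{52}-\frac1{52}=\frac1{26}.
$$
Now \eqref{Girs} and \eqref{delta} give \eqref{goal} with $\beta=4\beta_1$. This proves \eqref{decay}.

\medskip\noindent
{\bf Step 6: failure in weak $L_2$.}
For $\ep>0$ consider the time independent functions
$$
b=-\frac{4r}{r^2+\ep^2}\,e_r+\frac{8\ep^2x_3}{(r^2+\ep^2)^2}\,e_3,\qquad
\Gamma=\frac{r^2}{r^2+\ep^2}.
$$
We have $\div b=0$ and $\partial_r^2\Gamma-r^{-1}\partial_r\Gamma=b_r\partial_r\Gamma$, which is \eqref{Gamma}. Here $h_0=0$ and $w_0\le3/r$, so $w_0$ is bounded in $L_{2,w}(\Cy(1,1))$ uniformly in $\ep$. However, $0\le\Gamma\le1$ and $\Gamma\to1$ off the axis as $\ep\to0$. Thus \eqref{decay} with $R=L=1$ and $k=0$ cannot hold uniformly in $\ep$. Theorem \ref{T3} is proved. \qed

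\section{Boundedness of solutions with small circulation}\label{S4}

Here we prove Theorem \ref{T4}. Put
$$
\Lambda=C_*G^{117},\qquad \ep=\max\{\ep_0\ln^{-2}G,\ \Lambda^{-1}\}.
$$
The constants $c$ below do not depend on $C_*$ or $\ep_0$. By choosing first $C_*$ large and then $\ep_0$ small, we can make $\ep\ln^2\Lambda$ as small as we wish, uniformly in $G\ge e$.

\medskip\noindent
{\bf Step 1: choice of a cylinder.}
Let $\mu=|\nabla v|^2dxdt$ on $Q$. Apply the weak type estimate for the one-dimensional maximal function to the images of $\mu$ under the maps $|x|$ and $t$. We obtain $a\in(5/8,3/4)$ and $t_1\in(-3/4,-1/2)$ such that
\begin{equation}\label{max}
\mu\{\,||x|-a|\le\rho\,\}\le cG\rho,\qquad \mu\{\,|t-t_1|\le\rho^2\,\}\le cG\rho^2\qquad\text{for all }\rho>0 .
\end{equation}
On $\overline B_a\times[t_1,0)$ put $d(x,t)=\min\{a-|x|,\sqrt{t-t_1}\}$. Since $d\ge1/8$ in $Q_{1/2}(0,0)$, it suffices to prove that $d\,|v|<4\Lambda$.

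Suppose this fails. The function $d\,|v|$ is continuous and vanishes at $t=t_1$. So there is a point $z_0=(x_0,t_0)$, $t_0<0$, at which it first takes the value $4\Lambda$. Let $\rho_0=d(z_0)/4$. Then $d\ge2\rho_0$ in $Q_{\rho_0}(z_0)$.

For $\rho_0\le\rho\le1/4$, the cylinder $Q_\rho(z_0)$ lies in $\{||x|-a|\le5\rho\}$ or in $\{|t-t_1|\le16\rho^2\}$. By \eqref{max} we have $\mathcal E(\rho)\le cG$ for these $\rho$. Proposition \ref{Morrey} gives $\mathcal A(\rho_0)\le cG^{13}$.

We now rescale $\rho_0$ to $1$, keeping the notation. With $K=cG^{13}$ we have
\begin{equation}\label{norm}
\begin{gathered}
|v(z_0)|=\Lambda,\qquad \mathcal A(1)+\mathcal E(1)\le K,\\
|v|\le2\Lambda,\quad|\Gamma|\le\ep\ \text{ in }Q_1(z_0),\qquad |\nabla v|\le c\Lambda^2\ \text{ in }Q_{1/2}(z_0).
\end{gathered}
\end{equation}
The last bound follows from Proposition \ref{known}(ii). By continuity, all these bounds hold up to $t=t_0$.

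\medskip\noindent
{\bf Step 2: a cut-off function and two inequalities.}
Let $r_0=|x_0'|$ and $r_*=\max\{1,r_0\}$. If $r_0\le1/8$, let $S$ be the ball of radius $3/8$ centered at the projection of $x_0$ onto the axis. If $r_0>1/8$, let $S=B_{1/16}(x_0)$; in this case $r\ge r_0/2\ge1/16$ on $S$.

Choose a smooth function $0\le\zeta\le1$ which is supported in $S\times(t_0-1/4,t_0]$ and equals $1$ on $B_{1/32}(x_0)\times\{t_0\}$. In the first case we take $\zeta$ axially symmetric. In both cases we can arrange that
$$
|\partial_t\zeta|+|\nabla\zeta|+|\nabla^2\zeta|+r^{-1}|\partial_r\zeta|\le c .
$$
Put $\eta=\zeta^{16}$ and $F=(\Omega,J)$. In Steps 2 and 3 the norms are taken over $S$ at a fixed time. Since $\|1/r\|_1\le c/r_*$ and $|V|\le|\nabla v|$, we have
\begin{equation}\label{low}
\|F\|_{2/3}+\|V\|_2\le c\,e(t),\qquad e(t):=\frac{\|v\|_2+\|\nabla v\|_2}{r_*} .
\end{equation}

The first inequality we need is
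\begin{equation}\label{Hardy2}
\int\frac{|\Gamma|}{r^2}\,|f|^2dx\le c\,\ep\ln^2\Lambda\ \|\nabla f\|_2^2,\qquad f\in C_0^\infty(S).
\end{equation}
If $r_0>1/8$, it follows from Poincar\'e's inequality. Let $r_0\le1/8$. From $|v_\varphi|/r\le|\nabla v|$, \eqref{norm} and $\ep\ge\Lambda^{-1}$ we get $|\Gamma|/r^2\le c\ep/(r^2+\Lambda^{-3})$. On each ray orthogonal to the axis,
$$
|f(r)|^2\le\ln\frac1r\int_0^1|\partial_rf|^2\,r\,dr .
$$
It remains to note that $\int_0^1(r^2+\Lambda^{-3})^{-1}\,r\ln\frac1r\,dr\le c\ln^2\Lambda$.

The second inequality is
\begin{equation}\label{V}
\|\nabla(\eta\nabla V)\|_2\le c\big(\|\nabla(\eta\Omega)\|_2+\|\zeta^{15}\Omega\|_2+\|V\|_2\big).
\end{equation}
Put $y_1=\|\zeta^{15}\nabla V\|_2$ and $y_2=\|\eta\nabla^2V\|_2$. If $r_0\le1/8$, we apply \eqref{CZ} to $f=\eta V$. Otherwise we use $\|\nabla^2f\|_2=\|\Delta f\|_2$ and the boundedness of $1/r$ on $S$. In both cases the equation $\mathcal LV=\partial_3\Omega$ gives
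$$
y_2\le\|\eta\,\partial_3\Omega\|_2+c\,y_1+c\|V\|_2 .
$$
Integration by parts gives $y_1^2\le c\|V\|_2(y_1+y_2)$. Hence $y_1+y_2\le c(\|\eta\,\partial_3\Omega\|_2+\|V\|_2)$, and \eqref{V} follows.

\medskip\noindent
{\bf Step 3: the energy estimate.}
Multiply the evolution equations in \eqref{OJ} by $\eta^2\Omega$ and $\eta^2J$ respectively, and integrate by parts. The term $-\frac2r\partial_r$ produces the nonnegative integral $2\pi\int\eta^2|F|^2dx_3$ over the axis, which we drop. In the stretching term we move the curl off $v_\varphi e_\varphi$. The result is
\begin{multline*}
\frac12\frac d{dt}\|\eta F\|_2^2+\|\nabla(\eta F)\|_2^2\le
c\int(1+|v|)\,\zeta^{30}|F|^2dx+\int\frac{|\Gamma|}{r^2}\,|\eta F|^2dx\\
+\|v_\varphi\,\eta\nabla V\|_2\,\big(\|\nabla(\eta J)\|_2+c\|\zeta^{15}J\|_2\big).
\end{multline*}
We have $v_\varphi^2\le|\Gamma|/r^2$, because $|\Gamma|\le1$. So the last two terms can be estimated by \eqref{Hardy2} and \eqref{V}. Since $\ep\ln^2\Lambda$ is small, we obtain
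\begin{equation}\label{energy}
\frac d{dt}\|\eta F\|_2^2+\|\nabla(\eta F)\|_2^2\le c\int(1+|v|)\,\zeta^{30}|F|^2dx+c\,e(t)^2 .
\end{equation}

To estimate the remaining integral we interpolate with an exponent below one. As $\zeta^{15}|F|=|\eta F|^{15/16}|F|^{1/16}$, H\"older's inequality gives
$$
\|\zeta^{15}F\|_4\le\|\eta F\|_6^{15/16}\,\|F\|_{2/3}^{1/16}.
$$
By \eqref{norm}, \eqref{low} and the Sobolev and Young inequalities,
$$
c\int(1+|v|)\,\zeta^{30}|F|^2dx\le cK^{1/2}\|\nabla(\eta F)\|_2^{15/8}e(t)^{1/8}\le\|\nabla(\eta F)\|_2^2+cK^8e(t)^2 .
$$
We insert this into \eqref{energy} and integrate in time. Since $\int e(t)^2dt\le cK/r_*^2$, we get $\|\eta F(t_0)\|_2^2\le cK^9/r_*^2$. In particular,
$$
\int_{B_{1/32}(x_0)}|\omega_\varphi(x,t_0)|^2dx\le cK^9 .
$$
The field $\bar v=v_re_r+v_3e_3$ satisfies $\div\bar v=0$ and $\curl\bar v=\omega_\varphi e_\varphi$. The interior estimate for this system and the Sobolev inequality yield
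\begin{equation}\label{L6}
\|\bar v(\cdot,t_0)\|_{L_6(B_{1/64}(x_0))}^2\le cK^9 .
\end{equation}

\medskip\noindent
{\bf Step 4: the contradiction.}
By \eqref{norm}, we have $|v(\cdot,t_0)|\ge\Lambda/2$ in a ball $B_\rho(x_0)$ of radius $\rho=1/(c\Lambda)<1/64$. On at least half of this ball $r\ge\rho/4$. There $|v_\varphi|\le4\ep/\rho\le\Lambda/4$, because $\ep$ is small, and so $|\bar v|\ge\Lambda/4$. Hence the left-hand side of \eqref{L6} is at least $\Lambda/c$. We conclude that $\Lambda\le cK^9\le cG^{117}$, which is false if $C_*$ is large. Theorem \ref{T4} is proved. \qed

\section{Regularity of axially symmetric solutions}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $R_j=4^{-j}$. Put $L_j=2^{-j}$ in case (a) and $L_j=R_j$ in case (b). In both cases
$$
Q(R_{j+1},L_{j+1})\subset Q(R_j/2,L_j/2).
$$
By Proposition \ref{known}(iii), there are $M$ and $j_0$ such that $|\Gamma|\le M$ in $Q(R_{j_0},L_{j_0})$.

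We apply Theorem \ref{T3} with $b=v$. In case (b) we take $(p_1,q_1)=(p,q)$. In case (a) we take $(p_1,q_1)=(2,\infty)$; then the axial inflow is controlled by the energy. Indeed, with $E=1+\esssup_t\|v(\cdot,t)\|_{L_2(B)}$ we have
$$
N_{2,\infty}(h_k;R_j,L_j)\le E\,R_j^{-1/2}=E\,\frac{L_j}{R_j}.
$$
So in both cases \eqref{hyp} holds with $A=\max\{A_j,E\}$ for every $k\ge k_j$. Put $\nu_j=(c\,H(E)H(A_j))^{-1}$. Then
\begin{equation}\label{iter}
\sup_{Q(R_{j+1},L_{j+1})}(|\Gamma|-k)_+\le(1-\nu_j)\sup_{Q(R_j,L_j)}(|\Gamma|-k)_+,\qquad j\ge j_0,\quad k\ge j^{-3}.
\end{equation}

Let $m=m(n)=\lceil n^{3/4}\rceil$ and $S_n=\sum_{j<n}\nu_j$. We claim that
\begin{equation}\label{good}
S_n-S_m\ge3\ln n\qquad\text{for infinitely many } n .
\end{equation}
Otherwise $S_n\le S_m+3\ln n$ and $m\le n^{4/5}$ for all large $n$. Iteration then gives $S_n\le15\ln n+\mathrm{const}$, contrary to \eqref{test}.

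Take a large $n$ as in \eqref{good} and apply \eqref{iter} with $k=m^{-3}$ for $j=m,\dots,n-1$. We obtain
$$
\sup_{Q_{R_n}(0,0)}|\Gamma|\le n^{-9/4}+Mn^{-3}.
$$
Rescale $Q_{R_n}(0,0)$ to $Q$. The rescaled solution satisfies the first assumption of Theorem \ref{T4} with $G=C\,16^n$, where $C$ does not depend on $n$. As $\ln^2G=O(n^2)$, it satisfies the second assumption too, once $n$ is large. Hence $v$ is bounded in $Q_{R_n/2}(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose the singular set $\Sigma$ contains a point with $x_3=\xi$ and $t=t_*$. By Proposition \ref{known}(i), the projections of $\Sigma$ onto the $x_3$-axis and onto the time axis are null sets. So we can choose $-1<\xi_1<\xi<\xi_2<1$ and $-1<t_1<t_*$ such that $\Sigma$ does not meet $\{x_3=\xi_1\}$, $\{x_3=\xi_2\}$ or $\{t=t_1\}$.

The set $\Sigma\cap\{\xi_1\le x_3\le\xi_2,\ t_1\le t\le t_*\}$ is compact and nonempty. Let $z_0$ be a point of it with the smallest time. Then a small cylinder $Q_\rho(z_0)$ contains no singular points. Condition \eqref{weak} is preserved by scaling and by shifts in $x_3$ and $t$. We may therefore assume that $(0,0)$ is singular and that the solution is regular below the top.

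Choose an admissible pair with $2<p<s$ and $1<q<l$. This is possible because $3/s+2/l=1$. For $|E|\le R^3$ and a function $\phi$ of time we have
$$
\|f\|_{L_p(E)}\le cR^{\frac3p-\frac3s}\|f\|_{L_{s,w}},\qquad
\|\phi\|_{L_q(-R^2,0)}\le cR^{\frac2q-\frac2l}\|\phi\|_{L_{l,w}} .
$$
By \eqref{weak}, the sequence $A_j$ in case (a) of Theorem \ref{T2} is bounded. So $(0,0)$ is regular, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Note that $w_k\le(v_r)_-$. If \eqref{en} fails, then the sequence $A_j$ in case (a) with $(p,q)=(2,\infty)$ is bounded. This contradicts Theorem \ref{T2}.

For \eqref{rate}, take $(p,q)=(5/2,4)$ and $\alpha=1/(2\beta)$. Suppose the upper limit in \eqref{rate} is finite. For small $R$, the mean of $(\ln\ln\frac1{|t|})^{4\alpha}$ over $(-R^2,0)$ is at most $c(\ln\ln\frac1R)^{4\alpha}$. Hence $A_j\le C(\ln j)^\alpha$ for large $j$. It follows that
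$$
H(A_j)\le\exp\big(C^\beta\sqrt{\ln j}\,\big)\le\sqrt j
$$
for large $j$. Then \eqref{test} holds, which is again a contradiction.
\end{proof}

\begin{proposition}\label{Liouville}
Let $v$ be a bounded axially symmetric mild solution to the Navier--Stokes equations in $\mathbb R^3\times(-\infty,0)$ with bounded $\Gamma$. If
$$
\liminf_{R\to\infty}N_{p,q}(w_0;R,\infty)<\infty
$$
for an admissible pair $(p,q)$, then $v$ is constant.
\end{proposition}

\begin{proof}
Take $R_i\to\infty$ along which $N_{p,q}(w_0;R_i,\infty)$ is bounded. Apply Theorem \ref{T3} with $k=0$, $(p_1,q_1)=(\infty,\infty)$ and $L=R_i+R_i^2\sup|v|$, in cylinders centered at arbitrary points of the axis. With some $\nu>0$ independent of $i$, we get
$$
|\Gamma|\le(1-\nu)\sup|\Gamma|\qquad\text{for } r<R_i/2,\quad t>-R_i^2/4 .
$$
Letting $i\to\infty$, we conclude that $\Gamma=0$. By \cite[Theorem 5.2]{KNSS}, a bounded ancient axially symmetric solution without swirl depends only on $t$. Being mild, it is constant.
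\end{proof}

\end{document}
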